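# Density equals tail: a short proof of the Urbanik–Berg–Hirsch–Yor theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I=\int_0^\infty e^{-\xi_t}dt$ be the perpetuity of a subordinator. We give a one-page proof that $I$ times an explicit independent variable $R$, whose logarithm is infinitely divisible, is exponential. This yields the Mellin transforms of $I$ and $R$ and the criterion for infinite divisibility of $\log I$. A change of variables along the path shows that the density of $RI$ equals its tail. No moment recursion for $I$, moment problem, Bohr–Mollerup theorem or Lamperti process is needed. The same computation gives a real-variable proof of the Patie–Savov formula for general Lévy processes.

## 1. The theorem and its known proofs

Let $\xi$ be a subordinator with $\mathbb E e^{-r\xi_t}=e^{-t\Phi(r)}$ for $r>0$, where
$$\Phi(r)=q+ar+\int_{(0,\infty)}(1-e^{-rx})\,\lambda(dx)\not\equiv0 .$$
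Killing, that is, a jump to $+\infty$ at rate $q\ge 0$, is allowed. Put
$$I=\int_0^\infty e^{-\xi_t}\,dt .$$
Then $I>0$ by right-continuity, and $I<\infty$ a.s. because $\mathbb E I=1/\Phi(1)$.

The potential measure $V(dx)=\int_0^\infty \mathbb P(\xi_t\in dx)\,dt$ on $[0,\infty)$ has Laplace transform $1/\Phi$. Hence $\kappa=(a\delta_0+x\lambda(dx))*V$ satisfies
$$\int e^{-rx}\kappa(dx)=\frac{\Phi'(r)}{\Phi(r)},\qquad r>0 .$$
By concavity of $\Phi$ this is at most $1/r$, so $\kappa(\{0\})=0$. For $x>0$ and $r>0$ define
$$\nu(dx)=\frac{\kappa(dx)}{x(e^x-1)},\qquad
W(r)=\Phi(1)^{r-1}\exp\int\Big(e^{-(r-1)x}-1+(r-1)(1-e^{-x})\Big)\nu(dx). \tag{1}$$
Let $\mathbf e$ denote a standard exponential variable.

**Theorem 1.**

**(a)** There is a random variable $R>0$ with $\mathbb E R^{r-1}=W(r)$ for all $r>0$. The variable $-\log R$ is infinitely divisible, with Lévy measure $\nu$ and no Gaussian part. Moreover $W(r+1)=\Phi(r)W(r)$.

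**(b)** If $R$ is independent of $\xi$, then $RI\overset{d}=\mathbf e$, and this property determines the law of $R$. For all $r>0$,
$$\mathbb E I^{r-1}=\Gamma(r)/W(r).$$

**(c)** The variable $-\log I$ is infinitely divisible if and only if $\kappa(dx)\le dx$. Its Lévy measure is then $\dfrac{dx-\kappa(dx)}{x(e^x-1)}$ on $(0,\infty)$.

For $q=0$ this is the main result of Hirsch and Yor [9]: their Theorems 3.1–3.3 with Propositions 3.1–3.2, restated there as Theorem 5.2. They call $R$ the *remainder*. It is often defined by its moments $\mathbb E R^n=\Phi(1)\cdots\Phi(n)$. That definition gives the same law: our $R$ has these moments by (a), and they determine the law because they are at most $n!\,\Phi(1)^n$.

### Previous proofs

Priority belongs to Urbanik [13], for whose paper I rely on the account in [9, §5]. The factorization in (b) is also due to Bertoin and Yor [5], and (a) and (c) to Berg [3, 4]. The shortest proofs I know are the following two. They are also the sources given for (1) in the recent survey [10].

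* **Hirsch and Yor** [9] import the existence of $R$ and the factorization from [5], where $R$ is built from a Lamperti process. They derive difference equations for the Mellin transforms of $I$ and $R$, prove a Bohr–Mollerup uniqueness theorem, and check that (1) meets its hypotheses. For (c) they quote Malmstén's integral for $\log\Gamma$.
* **Berg** [4] checks (1) at the integers and identifies the law of $R$ by Carleman's criterion. To reach $I$ from there, one adds the moment formula of Carmona, Petit and Yor [7] and identifies $RI$ by its moments.

Alili, Jedidi and Rivero [1] use Webster's generalization of the Bohr–Mollerup theorem, together with [5]. Each of these routes obtains a recursion for the moments of $I$, and then needs a uniqueness theorem to pass from the recursion to the law.

### What is new

The contribution is the proof. It identifies the law of $RI$ directly, through the equation $T'=-T$ for its tail. This one step replaces the Bertoin–Yor theorem, the recursion for $I$ and the uniqueness theorem. The factorization, the recursion and Malmstén's integral all become consequences.

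The ingredients have precedents.

* The calculation (3) below is in [9] and, at the integers, in [4].
* Identity (4) is Lemma 1.2 of Arista and Rivero [2], extending [9, Theorem 2.5]. Both papers obtain it *after* the Bertoin–Yor theorem. It expresses the quasi-stationarity studied by Haas and Rivero [8].
* The change of variables in Step 2 is classical for power functions [7, 9]. For general functions it gives the integral equation of [2, Theorem 2.1].

We reverse the order: (4) is read off from (1), and then proves the rest. Everything needed from this list is proved below. Section 4, which is not needed for Theorem 1, shows that the argument also works for Lévy processes whose exponential functional has no integer moments.

### Tools

We use two textbook facts.

**Mellin uniqueness.** Two probability measures on $(0,\infty)$ whose Mellin transforms are finite and equal on an open interval coincide.

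**The Lévy–Khintchine theorem** [12, Theorems 8.1 and 25.17]. Infinitely divisible laws correspond bijectively to triplets, and triplets add under convolution. Given $c\in\mathbb R$ and a measure $\nu$ on $(0,\infty)$ with $\int(1\wedge x^2)\,\nu(dx)<\infty$, there is an infinitely divisible $X$, with Lévy measure $\nu$ and no Gaussian part, such that
$$\log\mathbb E e^{-sX}=cs+\int\big(e^{-sx}-1+s(1-e^{-x})\big)\,\nu(dx) \tag{2}$$
for every real $s$ with $\int_{x>1}e^{-sx}\nu(dx)<\infty$. Centring with $1-e^{-x}$ instead of $x1_{x\le1}$ only changes $c$.

## 2. Proof of Theorem 1

**Step 1: the variable $R$.** We have $x^2\nu(dx)\le\kappa(dx)$ on $(0,1]$ and $\nu(dx)\le 2e^{-x}\kappa(dx)$ on $(1,\infty)$. Since $\kappa$ has a finite Laplace transform on $(0,\infty)$, formula (2) applies for all $s>-1$. Take $c=\log\Phi(1)$ and $R=e^{-X}$, independent of $\xi$. Then $\mathbb E R^{r-1}=W(r)$, and by (1),
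$$\log\frac{W(r+1)}{W(r)}
=\log\Phi(1)+\int\frac{e^{-x}-e^{-rx}}{x}\,\kappa(dx)
=\log\Phi(1)+\int_1^r\frac{\Phi'(s)}{\Phi(s)}\,ds=\log\Phi(r). \tag{3}$$
This proves (a).

Put $R_t=Re^{-\xi_t}$. For every Borel $g\ge0$ on $(0,\infty)$,
$$\int_0^\infty\mathbb E\big[R_t\,g(R_t)\big]\,dt=\mathbb E\,g(R), \tag{4}$$
where terms with $R_t=0$ count as zero. Indeed, each side integrates $g$ against a measure on $(0,\infty)$. For $g(y)=y^{r-1}$ the two sides are $W(r+1)/\Phi(r)$ and $W(r)$, which agree by (3) and equal $1$ at $r=1$. Mellin uniqueness gives (4).

**Step 2: the density of $RI$ equals its tail.** Put $Z=RI$ and $Z_t=\int_t^\infty R_u\,du$. The path $t\mapsto Z_t$ decreases from $Z$ to $0$ at speed $R_t$. So for Borel $f\ge0$,
$$\int_0^Zf(z)\,dz=\int_0^\infty R_t\,f(Z_t)\,dt .$$
On $\{R_t>0\}$ we have $Z_t=R_t\int_0^\infty e^{-(\xi_{t+u}-\xi_t)}du$, and given $R_t$ this last integral has the law of $I$. Hence, with $g(y)=\mathbb E f(yI)$,
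$$\mathbb E\int_0^Zf(z)\,dz=\int_0^\infty\mathbb E\big[R_t\,g(R_t)\big]\,dt\overset{(4)}=\mathbb E\,g(R)=\mathbb E f(Z). \tag{5}$$
Taking $f=1_{(z,\infty)}$ shows that $T(z)=\mathbb P(Z>z)$ satisfies $T(z)=\int_z^\infty T(u)\,du$. Since $T(0)=1$, we get $T(z)=e^{-z}$.

Thus $RI\overset d=\mathbf e$, and so $W(r)\,\mathbb E I^{r-1}=\Gamma(r)$ for $r>0$. Any other independent factor $R'$ with $R'I\overset d=\mathbf e$ has Mellin transform $\Gamma(r)/\mathbb E I^{r-1}=W(r)$, hence the law of $R$. This proves (b).

**Step 3: subtract Lévy measures.** For $\xi_t=t$ we have $I=1$ and $\kappa(dx)=dx$. So (a) and (b) show that $-\log\mathbf e$ is infinitely divisible, with no Gaussian part and Lévy measure $\nu_0(dx)=dx/(x(e^x-1))$ on $(0,\infty)$. For general $\xi$,
$$-\log\mathbf e\overset d=(-\log R)+(-\log I),$$
with independent summands.

If $-\log I$ is infinitely divisible with Lévy measure $\mu$, then $\nu_0=\nu+\mu$, and hence $\kappa(dx)\le dx$.

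Conversely, suppose $\kappa(dx)\le dx$. Then $\nu_0-\nu$ is a Lévy measure. The characteristic function of $-\log I$ is the quotient of those of $-\log\mathbf e$ and $-\log R$, so it has Lévy–Khintchine form with this measure. This proves (c). ∎

## 3. Complements

**Where $\nu$ comes from.** Identity (4) says that $R\overset d=R^*e^{-Y}$, where $R^*$ is the size-biased version of $R$ and $Y$ is independent with law $\Phi(1)e^{-x}V(dx)$. Size-biasing multiplies the Lévy measure of $-\log R$ by $e^{-x}$, and $Y$ has Lévy measure $e^{-x}\kappa(dx)/x$. So one needs $\nu=e^{-x}\nu+e^{-x}\kappa/x$, whose solution is the measure in (1).

**Malmstén's integral.** For $\xi_t=t$, part (b) says that $W=\Gamma$, so (1) becomes Malmstén's formula. Substituting it into $\Gamma/W$ gives formula (3.5) of [9].

**Product formulas** [9, Theorems 2.3–2.4]. By (3),
$$W(r)=\Phi(n)^{r-1}\prod_{j=0}^{n-1}\frac{\Phi(j+1)}{\Phi(j+r)}\;\times\;\frac{W(n+r)}{W(n+1)\,\Phi(n)^{r-1}} .$$
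By (1) and $\Phi(n)=W(n+1)/W(n)$, the logarithm of the last factor is
$$\int e^{-nx}\big(e^{-(r-1)x}-1+(r-1)(e^x-1)\big)\,\nu(dx).$$
This tends to $0$ by dominated convergence. We obtain the product formula for $W$, and hence the one for $\Gamma/W$.

**Log-convex characterizations** [9, Theorems 2.1–2.2]. These are no longer needed, but we recall Artin's argument for completeness. Let $\psi(r)$ be $\Phi(r)$ or $r/\Phi(r)$. Both functions are nondecreasing and their product is $r$, so $\psi(n)/\psi(n-1)\le n/(n-1)$.

Let $F$ be log-convex with $F(1)=1$ and $F(r+1)=\psi(r)F(r)$. For $0<s\le1$ and $n\ge 2$,
$$\psi(n-1)^s\le F(n+s)/F(n)\le\psi(n)^s .$$
The ratio of two such solutions is therefore $1$-periodic and tends to $1$ at infinity, so it equals $1$. The Mellin transforms $W$ and $\Gamma/W$ are log-convex by Hölder's inequality, so they are the respective unique solutions.

## 4. The same argument for general Lévy processes

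Now let $\xi$ be a real Lévy process that is killed (sent to $+\infty$) or drifts to $+\infty$. Then $0<I<\infty$ a.s. [6, Theorem 1], but $I$ may have no finite moment of positive order.

We use the Wiener–Hopf factorization in its potential form (see [2, §1.1.1]). There are two possibly killed subordinators, with exponents $\Phi_\pm\not\equiv0$ and potential measures $V_\pm$, such that $\Phi_-(0)>0$ and
$$\int_0^\infty\mathbb E[F(\xi_t);\,\xi_t<\infty]\,dt=\iint F(x-y)\,V_+(dx)\,V_-(dy) \tag{6}$$
for all Borel $F\ge0$. Let $W_\pm$ be the functions (1) associated with $\Phi_\pm$.

The following formula determines the law of $I$. It is due to Patie and Savov [11, Theorem 2.1], who use complex analysis and also describe its analytic continuation.

**Theorem 2.** For $0<r<1$,
$$\mathbb E I^{r-1}=\Phi_-(0)\,\frac{\Gamma(r)}{W_+(r)}\,W_-(1-r).$$

*Proof.* Let $R$ be the remainder for $\Phi_+$ and $J$ the perpetuity for $\Phi_-$, with $R$, $J$ and $\xi$ independent. Put $Z=RI$.

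The first equality in (5) did not use monotonicity of $\xi$. Insert (6) into it and use (4) to remove $V_+$. This gives the first identity below. The second is the first equality in (5) for $\Phi_-$, with $R$ replaced by $1$:
$$\mathbb E\int_0^Zf(z)\,dz=\int e^{y}\,\mathbb Ef(e^{y}Z)\,V_-(dy),\qquad
\mathbb E\int_0^Jf(z)\,dz=\int e^{-y}\,\mathbb Ef(e^{-y}J)\,V_-(dy).$$

Put $D=\log(Z/J)$. For Borel $h\ge0$ on $\mathbb R$, put $Gh(u)=\int h(u+y)\,V_-(dy)$. Apply the first identity, given $J$, to $f(z)=h(\log(z/J))/z$. Apply the second, given $Z$, to $f(z)=h(\log(Z/z))/z$. We get
$$\mathbb E\int_{-\infty}^Dh(u)\,du=\mathbb E\,\frac{Gh(D)}Z,\qquad
\mathbb E\int_D^{\infty}h(u)\,du=\mathbb E\,\frac{Gh(D)}J .$$
Let $m(du)=\mathbb E[Z^{-1}+J^{-1};\,D\in du]$. Adding the two equalities gives
$$\int Gh\,dm=\int h(u)\,du . \tag{7}$$
By linearity, (7) also holds for bounded integrable $h$ of either sign.

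Let $(q,a,\lambda)$ now denote the characteristics of $\Phi_-$. Thus $q=\Phi_-(0)>0$, and $V_-$ has finite mass $1/q$. Given $H\in C_c^1(\mathbb R)$, set
$$h(u)=qH(u)-aH'(u)+\int\big(H(u)-H(u+y)\big)\,\lambda(dy).$$
The function $H-H(\cdot+y)$ is $O(1\wedge y)$ in both $L^1$ and $L^\infty$. Hence $h$ is bounded, continuous and integrable, and $\int h=q\int H$.

With $\hat h(\theta)=\int e^{i\theta u}h(u)\,du$, we have $\hat h(\theta)=\Phi_-(i\theta)\hat H(\theta)$, while $G$ multiplies Fourier transforms by $1/\Phi_-(i\theta)$. So the continuous integrable functions $Gh$ and $H$ coincide. Now (7) reads $\int H\,dm=q\int H$ for all such $H$, that is, $m(du)=q\,du$.

Since $Z^{-1}+J^{-1}=(1+e^{-D})/J$, it follows that for $0<r<1$,
$$\mathbb E\big[Z^{r-1}J^{-r}\big]=q\int_{\mathbb R}\frac{e^{(r-1)u}}{1+e^{-u}}\,du=q\,\Gamma(r)\Gamma(1-r).$$
By independence and Theorem 1, the left side equals $W_+(r)\,\mathbb E I^{r-1}\,\Gamma(1-r)/W_-(1-r)$. ∎

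The only property of the law of $I$ used in this proof is
$$\mathbb E\int_0^If(z)\,dz=\int_0^\infty\mathbb E\big[e^{-\xi_t}f(e^{-\xi_t}I')\big]\,dt\qquad(f\ge0),$$
where $I'$ is a copy of $I$ independent of $\xi$. This is the integral equation of Arista and Rivero. By Mellin uniqueness, it therefore has exactly one solution among probability laws on $(0,\infty)$, as conjectured in the introduction of [2].
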